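\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,natbib,booktabs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\bs}{\boldsymbol}
\newcommand{\bO}{\boldsymbol{\Omega}}
\newcommand{\bP}{\boldsymbol{\Phi}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\be}{\boldsymbol{\varepsilon}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\EP}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Risk}{Risk}
\DeclareMathOperator{\Dev}{Dev}

\begin{document}
\title{Semidefinite Regularized Estimation\\ under Strong Hierarchy}
\author{Claude}
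\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a quadratic regression on $p$ predictors that obeys strong hierarchy, with $k$ main effects and $s$ interactions. The minimax prediction error is of order $k\log(ep/k)+s\log(ek^2/s)$, and the estimators known to attain it search over all models. The GRESH estimator of She, Wang and Jiang has error $(k+s)\log p$, and later theory for tractable estimators gives the minimax expression with $kp$ in place of $k^2$. We add one semidefinite penalty to GRESH and prove an oracle inequality with leading constant one. For well-conditioned designs its remainder is $k\log(ep/k)+s\log\{e(k^2+p)/s\}$. In particular, the minimax rate is attained in polynomial time whenever $k\ge\sqrt p$. We also show that the planted clique conjecture rules out a polynomial-time estimator with the minimax remainder and exponential tails in general. Under a version of the conjecture for all edge densities, our rate is the best high-confidence guarantee available in polynomial time, over the whole range of $k$ and $s$.
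\end{abstract}

\section{Introduction}
\label{sec:intro}

The effect of one predictor on a response often depends on the level of another, and the simplest model that allows for this contains all pairwise products. Let $\bs X=[\bx_1,\ldots,\bx_p]\in\mathbb R^{n\times p}$, $p\ge2$, be a fixed design, and suppose that
\begin{equation}
\by=\bff^*+\be,\qquad \be\sim N(\bs 0,\sigma^2\bs I), \label{model}
\end{equation}
with $\sigma$ known. The mean $\bff^*$ is to be approximated by $\sum_j b_j\bx_j+\sum_{i,j}\phi_{ij}\,\bx_i\odot\bx_j$, where $\odot$ is the entrywise product and $\bP=[\phi_{ij}]$ is symmetric. Strong hierarchy (\textbf{SH}) asks that $\phi_{ij}\ne0$ only if $b_i\ne0$ and $b_j\neq0$. With $k$ main effects, the $s$ nonzero entries of $\bP$ then lie in a single $k\times k$ block. The rates that we need to compare all have the form $\sigma^2R_q$, where
\begin{equation}
R_q=R_q(k,s)=k\log\frac{ep}{k}+s\log\frac{e(k^2+q)}{s},\qquad 1\le k\le p,\quad 1\le s\le k^2. \label{rate}
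\end{equation}

Convex methods for SH include VANISH \citep{RJ}, the hierarchical lasso \citep{BTT} and group regularized estimation under structural hierarchy, or \textbf{GRESH} \citep{SWJ}. The main theorem of the last paper is an oracle inequality with remainder $\sigma^2(k+s)\log p$, and it is accompanied by the minimax lower bound $\sigma^2R_0$. \citet{ZL} obtained lasso-type rates for a class of hierarchical penalties under a restricted eigenvalue condition. \citet{YY} showed that $R_0$ is the true minimax rate and can be attained adaptively, by estimators that enumerate the models. Among tractable methods, Slope gives $R_{p^2}$ \citep{BLT}. The theory of doubly sparse regression \citep{CZZ,LZY} corresponds to $R_{kp}$, which has the same order as $R_{p^2}$ because $s\le k^2$. These bounds make no use of the fact that the rows and the columns of $\bP$ are sparse at the same time, and they can exceed $R_0$ by a factor $\log p$. A similar gap appears in the block-sparse logistic model of \citet{BB}, where the lasso has error $k^2\log p$ and the computational lower bound is $k^2$.

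It is natural to ask for a polynomial-time estimator that attains $R_0$. We construct a convex estimator with an oracle inequality whose leading constant is one and whose remainder is $R_q$. Here $q\le p^2$ is computed from the design. For orthogonal arrays, and for uniform random designs with $n\gtrsim(k+s)\log^5(ep)$, the remainder is $R_p$. This is the minimax rate when $k\ge\sqrt p$, and GRESH cannot match it under any fixed tuning. The remaining difference between $R_p$ and $R_0$ is computational. The usual planted clique conjecture excludes our inequality with remainder $R_0$ for every polynomial-time estimator, and a stronger form of the conjecture makes $R_p$ optimal. The upper bounds and the lower bound for GRESH are unconditional.

Section \ref{sec:notation} fixes the notation. The estimator is defined in Section \ref{sec:method}, and Section \ref{sec:comp} discusses its computation. Section \ref{sec:oracle} contains the oracle inequalities. Section \ref{sec:lower} gives the lower bounds and compares the rates. The proofs are collected in the Appendix.

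\section{Notation}
\label{sec:notation}

For a matrix, $\|\cdot\|_1$, $\|\cdot\|_F$ and $\|\cdot\|_2$ are the entrywise $\ell_1$, Frobenius and spectral norms. We write $\bM\ge\bs0$ for entrywise nonnegativity and $\bM\succeq\bs0$ for positive semidefiniteness. For $S\subset[p]=\{1,\ldots,p\}$, the vector $\bs1_S$ is the indicator of $S$, and $\bP^S$ is the matrix $\bP$ with the entries outside $S\times S$ set to zero.

As in \citet{SWJ}, the coefficients are stacked into $\bO=[\bs b,\bP]^\top\in\mathbb R^{(p+1)\times p}$. The $j$-th column $\bO_j$ consists of $b_j$ and the $j$-th column of $\bP$, and $\|\bO^\top\|_{2,1}=\sum_j\|\bO_j\|_2$. The two parts of another such matrix $\bD$ are denoted by $\bD_b$ and $\bD_\Phi$. \emph{The interaction part is always symmetric.} Put
\[
\cX\bO=\sum_jb_j\bx_j+\sum_{i,j}\phi_{ij}\,\bx_i\odot\bx_j=\breve{\bs X}\,\mathrm{vec}(\bO),
\]
where $\breve{\bs X}$ is the matrix of all $p+p^2$ regressors. Let $\bZ_j$ have the columns $\bx_i\odot\bx_j$, $i\ne j$, and let $\bZ=[\bZ_1,\ldots,\bZ_p]$.

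Let $J_G(\bO)$ count the nonzero columns of $\bO$ and $J_e(\bP)$ the nonzero entries of $\bP$. Define
\[
\cS(k,s)=\{\bO:\ J_G(\bO)\le k,\ J_e(\bP)\le s\}.
\]
The members of $\cS(k,s)$ that obey SH are dense in it. By Fatou's lemma, the worst-case risks and tail probabilities considered below do not change if SH is imposed.

The letters $C,c$ denote positive universal constants that may change from line to line. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$.

\section{Semidefinite regularized estimation under strong hierarchy}
\label{sec:method}

With weights suited to $\cS(k,s)$, the GRESH penalty is
\[
H(\bO)=\frac{\|\bP\|_1}{\sqrt s}+\frac{\|\bO^\top\|_{2,1}}{\sqrt k}.
\]
Its group term treats a column of $\bP$ in the same way wherever the nonzero entries of that column lie. To favor columns that share their rows, we introduce
\begin{equation}
\|\bP\|_{(k)}=\inf_{\bM\succeq\bs0,\ \bM\ge\bs0}\ \frac12\bigg\{\sum_{i,j}\frac{\phi_{ij}^2}{M_{ij}}+\frac{\tr\bM}{k}+\frac{\|\bM\|_1}{k^2}\bigg\}, \label{norm}
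\end{equation}
with $0/0=0$ and $a/0=\infty$ for $a>0$. The estimator studied in this paper, \textbf{SD-GRESH}, is any solution $\hat\bO$ of the convex problem
\begin{equation}
\min_{\bO}\ \frac12\|\by-\cX\bO\|_2^2+\lambda\big\{H(\bO)+\|\bP\|_{(k)}\big\}. \label{est}
\end{equation}

The matrix $\bM$ is a relaxation of a multiple of $\bs1_S\bs1_S^\top$, the pattern of the active block. This pattern has rank one even when $\bP$ has rank $k$. For this reason the semidefinite constraint is placed on $\bM$, and $\bP$ itself is not required to have low rank.

Each of the three penalties controls one part of the noise. The $\ell_1$ term absorbs the noise up to a threshold. The excess over the threshold is absorbed by the group term in the rows and columns of $S$, and by \eqref{norm} on $S^c\times S^c$. The threshold can then be as small as a constant.

Variational penalties of the general form \eqref{norm} were studied by \citet{MMP}, and the combination of a trace and an $\ell_1$ norm comes from the sparse PCA relaxation of \citet{AGJL}. The idea of thresholding a noise matrix and bounding the excess in spectral norm is that of covariance thresholding \citep{KNV,DM}, and \citet{OKNS} used it to build semidefinite certificates. We apply it to the \emph{squared} excess.

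\section{Computation}
\label{sec:comp}

Replace $\phi_{ij}^2/M_{ij}$ in \eqref{norm} by a variable $T_{ij}$ subject to
$\big[\begin{smallmatrix}T_{ij}&\phi_{ij}\\ \phi_{ij}&M_{ij}\end{smallmatrix}\big]\succeq\bs0$.
Then \eqref{est} is a strictly feasible semidefinite program with $O(n+p^2)$ variables and bounded sublevel sets. For the value of $\lambda$ used below, it can be solved to accuracy $\sigma^2$ in time polynomial in $n$, $p$ and $\log(2+\|\by\|_2/\sigma)$. This is what we mean by a polynomial-time estimator. By strong convexity of the loss, the fitted values of such a solution are within $\sqrt2\sigma$ of $\cX\hat\bO$, which does not affect the prediction rates. The program is more expensive than GRESH, and we make no claim about its speed in practice.

A hierarchical model of prescribed size is extracted from $\hat\bO$ in two steps.
\begin{enumerate}
\item Let $\hat S$ index the $k$ longest columns of $\hat\bO$. Keep $\hat b_j$ for $j\in\hat S$, and set the other main effects to zero.
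\item Replace $\hat\bP$ by a symmetric matrix with at most $s$ nonzero entries that is nearest to $\hat\bP^{\hat S}$ in Frobenius norm.
\end{enumerate}
Step 2 only sets entries to zero, and it is carried out by sorting the diagonal and off-diagonal entries. The result $\tilde\bO$ belongs to $\cS(k,s)$, and all of its interactions are among the selected predictors.

\section{Non-asymptotic analysis}
\label{sec:oracle}

Let $\nu>0$ be any upper bound on the Euclidean norms of the columns of $\breve{\bs X}$. Typically $\nu\asymp\sqrt n$. Define
\begin{equation}
\Lambda=1\vee\max_j\frac{\|\bZ_j\|_2^2}{\nu^2},\qquad \Gamma=\frac{\|\bZ\|_2^2}{\nu^2},\qquad q=p^2\wedge\big\{p\Lambda^{3/2}+\Gamma\log^4(ep)\big\}. \label{defq}
\end{equation}
The only condition on the design is the following restricted eigenvalue assumption.

\medskip
\noindent{\sc Assumption $\mathcal A(k,s,\kappa)$.} Every $\bD$ with $H(\bD)\le12\|\bD\|_F$ satisfies $\|\cX\bD\|_2^2\ge\kappa\nu^2\|\bD\|_F^2$, where $\kappa>0$.
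\medskip

Such a $\bD$ obeys $\|\bD\|_1\le12\sqrt{k\vee s}\,\|\bD\|_F$. The assumption is therefore implied by the strong restricted eigenvalue condition for the lasso \citep{BLT}, taken with this cone constant and imposed on symmetric interaction matrices only. Testing a single main effect shows that $\kappa\le1$.

\begin{theorem}
\label{th:oracle}
There is a universal constant $A$ with the following property. Assume \eqref{model} with an arbitrary $\bff^*$, and assume $\mathcal A(k,s,\kappa)$. If $\lambda\ge A\sigma\nu\sqrt{R_q}$, then for every $t>0$, with probability at least $1-e^{-t}$,
\begin{equation}
\|\cX\hat\bO-\bff^*\|_2^2\le\inf_{\bO\in\cS(k,s)}\|\cX\bO-\bff^*\|_2^2+\Big(\frac{6\lambda}{\nu\sqrt\kappa}+\sigma\sqrt{2t}\Big)^2. \label{oracle}
\end{equation}
For $\lambda=A\sigma\nu\sqrt{R_q}$,
\begin{equation}
\EE\|\cX\hat\bO-\bff^*\|_2^2\le\inf_{\bO\in\cS(k,s)}\|\cX\bO-\bff^*\|_2^2+\frac{C\sigma^2}{\kappa}\Big\{k\log\frac{ep}k+s\log\frac{e(k^2+q)}s\Big\}. \label{oracleE}
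\end{equation}
If in addition $\bff^*=\cX\bO^*$ with $\bO^*\in\cS(k,s)$, then
\begin{equation}
\EE\|\hat\bO-\bO^*\|_F^2+\EE\|\tilde\bO-\bO^*\|_F^2\lesssim\frac{\sigma^2R_q}{\kappa^2\nu^2}. \label{estbound}
\end{equation}
\end{theorem}

\noindent\textbf{Remark 1}. Since $q\le p^2$, the remainder is never of larger order than the Slope rate, which in turn is $O((k+s)\log p)$. Moreover $R_q-R_0=s\log(1+q/k^2)$. Hence $R_q\le2R_0$ for every $s$ as soon as $k^2\ge q$.

\medskip
\noindent\textbf{Remark 2}. Theorem 2 of \citet{SWJ} has an unspecified constant in front of the approximation error. Its eigenvalue condition, which uses a different cone, is normalized by $\|\breve{\bs X}\|_2$. We may also take $\nu=\|\breve{\bs X}\|_2$, and then $q\lesssim p$ for every design. This normalization is usually wasteful, however. Taking $\bP=\bs I$ shows that $\|\breve{\bs X}\|_2^2\ge p^{-1}\sum_{i,j}\|\bx_i\odot\bx_j\|_2^2$, so it forces $\kappa=O(1/p)$ when these columns have comparable lengths.

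\medskip
We next give two families of designs for which $\kappa$ is a constant and $R_q\asymp R_p$. By an \emph{orthogonal array} we mean a design with $p\ge4$ and entries in $\{-1,0,1\}$, in which any four columns show all $81$ combinations of levels equally often. One exists with $n\le(3p)^4$: evaluate all polynomials of degree at most three at $p$ points of a field of characteristic three, and map the values linearly onto $\mathbb F_3$.

\begin{proposition}
\label{pr:design}
(i) For an orthogonal array and $\nu^2=2n/3$, we have $q\asymp p$, and $\|\cX\bD\|_2^2\ge\nu^2\|\bD\|_F^2/3$ for all $\bD$.

(ii) Let $\bs X$ have independent entries uniform on $[-1,1]$, and let $\nu^2=n\ge C(k+s)\log^5(ep)$. With probability at least $1-C/p$, Assumption $\mathcal A(k,s,c)$ holds and $R_q\asymp R_p$.
\end{proposition}

The sizes $k$ and $s$ need not be known. Draw $\bs\xi\sim N(\bs0,\sigma^2\bs I)$ independently of $\by$, and set $\by^\pm=\by\pm\bs\xi$. For each of the at most $p^3$ pairs $(k,s)$, apply \eqref{est} to $\by^+$ with $\lambda=A\sigma\nu\sqrt{2R_q(k,s)}$. Call the fitted vectors $\bff_1,\bff_2,\ldots$, and write $\bff_w=\sum_lw_l\bff_l$. Following the $Q$-aggregation method of \citet{DRZ}, let $\hat w$ minimize
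\[
Q(w)=\tfrac12\|\by^--\bff_w\|_2^2+\tfrac12\textstyle\sum_lw_l\|\by^--\bff_l\|_2^2
\]
over all probability vectors $w$. This takes polynomial time.

\begin{theorem}
\label{th:adapt}
The bound \eqref{oracleE} holds with $\bff_{\hat w}$ in place of $\cX\hat\bO$, simultaneously for all $(k,s,\kappa)$ such that $\mathcal A(k,s,\kappa)$ is satisfied.
\end{theorem}

\section{Lower bounds and error rate comparison}
\label{sec:lower}

In this section $\bff^*=\cX\bO^*$, and suprema are taken over $\bO^*\in\cS(k,s)$. An estimator $\hat\bff$ is assessed by its expected loss and by its loss at high confidence:
\begin{align*}
\Risk(\hat\bff)&=\sup\EE\|\hat\bff-\bff^*\|_2^2,\\
\Dev(\hat\bff)&=\inf\big\{r:\ \sup\EP(\|\hat\bff-\bff^*\|_2^2>r)\le e^{-s}/p\big\}.
\end{align*}
Since $s+\log p\le R_0$, Theorem \ref{th:oracle} bounds both quantities by $C\sigma^2R_q/\kappa$ for SD-GRESH. We first show that a better analysis of GRESH could not have given this rate.

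\begin{proposition}
\label{pr:gresh}
Fix $\alpha\in(0,1)$. Let $\bs X$ be an orthogonal array, let $2\le k\le p^{1-\alpha}$ and $s=k^2$, and let $p$ be large enough in terms of $\alpha$. For all nonrandom $\lambda_1,\lambda_2\ge0$, the least squares fit with penalty $\lambda_1\|\bP\|_1+\lambda_2\|\bO^\top\|_{2,1}$ has $\Risk\ge c\alpha\sigma^2k^2\log p$.
\end{proposition}

Next we consider arbitrary polynomial-time estimators, which may know all parameters except $\bO^*$. The planted clique problem $(N,m,\gamma)$ is to distinguish the random graph $G(N,\gamma)$ from the same graph with a clique added on $m$ random vertices. Call a sequence of such problems with $N\to\infty$ \emph{hard} if no randomized polynomial-time test has both error probabilities tending to zero. We count an arithmetic operation, an exponential, or a uniform or normal draw as one step. A test may use polynomially many constants that do not depend on the graph.

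\medskip
\noindent{\sc Hypothesis $\mathcal{PC}$.} The sequence $(N,\lfloor N^{1/3}\rfloor,1/2)$ is hard.

\smallskip
\noindent{\sc Hypothesis $\mathcal{PC}^*$.} Every sequence with $\gamma\le1/2$ and $\log(N/m^2)/\log(1/\gamma)\to\infty$ is hard.
\medskip

The first hypothesis is a weak form of the usual conjecture. For constant $\gamma$, the second says that cliques of size $o(\sqrt N)$ are hard to detect. It also covers densities $\gamma=N^{-o(1)}$, and it is not known to follow from the case $\gamma=1/2$. Hardness for every constant $\gamma$ is assumed by \citet{HWX}, and hardness for $\gamma=2^{-\log^{0.99}N}$ by \citet{ABW}.

\begin{theorem}
\label{th:pc}
Assume $\mathcal{PC}$. There do not exist a polynomial-time estimator $\hat\bff$, a constant $C_0$ and a function $C_1(\cdot)$ such that
\begin{equation}
\EP\big(\|\hat\bff-\bff^*\|_2^2>\sigma^2\{C_1(\kappa)R_0(k,s)+C_0t\}\big)\le e^{-t} \label{ideal}
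\end{equation}
for all $k$, $s$, $\kappa$, all designs satisfying $\mathcal A(k,s,\kappa)$, all $\bO^*\in\cS(k,s)$ and all $t>0$.
\end{theorem}

Least squares over $\cS(k,s)$ does satisfy \eqref{ideal}, by the usual union bound over supports, and SD-GRESH satisfies it with $R_q$ in place of $R_0$. The next theorem gives the size of the gap.

\medskip
\noindent{\sc Assumption $\mathcal B(\alpha)$.} There is a set $U$ of at least $s^{1-\alpha}p^\alpha$ predictors such that the matrix with columns $\bx_i\odot\bx_j$, $i<j$ in $U$, has full column rank and condition number at most $1/\alpha$.
\medskip

An orthogonal array satisfies $\mathcal B(1)$.

\begin{theorem}
\label{th:sharp}
Assume $\mathcal{PC}^*$. Consider a sequence of problems with $p\to\infty$, $n\le p^{O(1)}$, $4\le s\le k^2$ and $s=o(p)$, whose designs satisfy $\mathcal B(\alpha)$ for a fixed $\alpha\in(0,1]$. Every polynomial-time estimator satisfies
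\[
\liminf\frac{\Dev(\hat\bff)}{\sigma^2s\log(p/s)}>0.
\]
The same is true of $\Risk(\hat\bff)$ if $s\le p^{1-\beta}$ for a fixed $\beta>0$.
\end{theorem}

\begin{corollary}
\label{co:rate}
Assume $\mathcal{PC}^*$. Consider orthogonal arrays with $p\to\infty$ and $n\le p^{O(1)}$, and any sequences $k\le p$ and $4\le s\le k^2$. SD-GRESH has $\Dev\lesssim\sigma^2R_p$, and every polynomial-time estimator has $\liminf\Dev/(\sigma^2R_p)>0$.
\end{corollary}

\noindent\textbf{Remark 3}. The same proof gives Corollary \ref{co:rate} for $\Risk$ if $s\le p^{1-\beta}$ or $k^2\gtrsim p$. In the remaining range $p^{1-o(1)}\le s\le k^2=o(p)$, we have not proved the matching bound on the expected loss of arbitrary estimators. It does hold there for polynomial-time estimators that are $1$-Lipschitz in $\by$, a property shared by all least squares fits with a convex penalty. For these, Gaussian concentration gives $\Dev\lesssim\Risk+\sigma^2(s+\log p)$.

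\medskip
Table \ref{tab} summarizes the rates. Its last two columns show the case of a full block.

\begin{table}[h]
\centering\small
\caption{Error rates on an orthogonal array, with $\sigma^2$ and constants omitted. In the last two columns, $s=k^2$ and $k=p^a$ for a fixed $a$.\label{tab}}
\medskip
\begin{tabular}{llcc}
\toprule
 & General $(k,s)$ & $0<a<1/2$ & $1/2\le a<1$\\
\midrule
GRESH & $(k+s)\log p$ & $k^2\log p$ & $k^2\log p$\\
Slope & $k\log(ep/k)+s\log(ep^2/s)$ & $k^2\log p$ & $k^2\log p$\\
SD-GRESH & $k\log(ep/k)+s\log\{e(k^2+p)/s\}$ & $k^2\log p$ & $k^2$\\
\midrule
Minimax & $k\log(ep/k)+s\log(ek^2/s)$ & $k^2$ & $k^2$\\
\bottomrule
\end{tabular}
\end{table}

\appendix
\section{Proofs of main theorems}

\subsection{Proof of Theorem \ref{th:oracle}}

We use three lemmas, which are proved at the end of this subsection.

\begin{lemma}
\label{lm:norm}
The function $\|\cdot\|_{(k)}$ is a seminorm. For every $S\subset[p]$,
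\[
\|\bP\|_{(k)}\ge\|\bP^S\|_{(k)}+\|\bP^{S^c}\|_{(k)},
\]
and $\|\bP^S\|_{(k)}\le\sqrt2\|\bP\|_F$ if $|S|\le k$.
\end{lemma}

Let $r=A_0\sqrt{R_q}$, where $A_0$ is a large universal constant, and set $A=12A_0$. Define
\[
w_j=\frac{\langle\bx_j,\be\rangle}{\sigma\nu},\qquad W_{ij}=\frac{\langle\bx_i\odot\bx_j,\be\rangle}{\sigma\nu},\qquad B_{ij}=\Big(|W_{ij}|-\frac r{\sqrt s}\Big)_+,
\]
and let $\bs E$ be the symmetric matrix with entries $B_{ij}^2-\EE B_{ij}^2$. Let $\mathcal E\subset\mathbb R^n$ be the closed set of noise vectors for which
\[
\sum_j\Big(|w_j|-\frac r{\sqrt k}\Big)_+^2\le r^2\qquad\text{and}\qquad\|\bs E\|_2\le\frac{r^2}k.
\]

\begin{lemma}
\label{lm:event}
If $A_0$ is large enough, then $\EE B_{ij}^2\le r^2/k^2$ for all $i,j$, and $\EP(\be\in\mathcal E)\ge1/2$.
\end{lemma}

\begin{lemma}
\label{lm:noise}
If $\be\in\mathcal E$, then for all $\bD$ and all $S$ with $|S|\le k$,
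\[
\langle\be,\cX\bD\rangle\le\sigma\nu r\big\{3H(\bD)+\|\bD_\Phi^{S^c}\|_{(k)}+2\|\bD\|_F\big\}.
\]
\end{lemma}

Fix $\bO\in\cS(k,s)$, let $S$ index its nonzero columns, and put $\bD=\hat\bO-\bO$. Write $P(\bO)=H(\bO)+\|\bP\|_{(k)}$ and
\[
L=\|\cX\hat\bO-\bff^*\|_2^2-\|\cX\bO-\bff^*\|_2^2.
\]
The optimality condition for \eqref{est} gives $\langle\cX\hat\bO-\by,\cX\bD\rangle\le\lambda\{P(\bO)-P(\hat\bO)\}$, that is,
\begin{equation}
\tfrac12L+\tfrac12\|\cX\bD\|_2^2\le\langle\be,\cX\bD\rangle+\lambda\{P(\bO)-P(\hat\bO)\}. \label{basic}
\end{equation}
Splitting each term of $H$ along the support of $\bO$ and using the Cauchy--Schwarz inequality, we get
\[
H(\bO)-H(\hat\bO)\le\frac2{\sqrt s}\sum_{\phi_{ij}\ne0}|(\bD_\Phi)_{ij}|+\frac2{\sqrt k}\sum_{j\in S}\|\bD_j\|_2-H(\bD)\le4\|\bD\|_F-H(\bD).
\]
Since $\bP=\bP^S$, Lemma \ref{lm:norm} gives
\[
\|\bP\|_{(k)}-\|\hat\bP\|_{(k)}\le\|\bP\|_{(k)}-\|\bP+\bD_\Phi^S\|_{(k)}-\|\bD_\Phi^{S^c}\|_{(k)}\le\sqrt2\|\bD\|_F-\|\bD_\Phi^{S^c}\|_{(k)}.
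\]

To pass from probability $1/2$ to exponential tails we use Gaussian concentration, as do \citet{BLT}. Let $D$ be the distance from $\be$ to $\mathcal E$. By Lemma \ref{lm:event} and the Gaussian isoperimetric inequality,
\begin{equation}
\EP(D>\sigma\sqrt{2t})\le e^{-t},\qquad t>0. \label{iso}
\end{equation}
Apply Lemma \ref{lm:noise} at a point of $\mathcal E$ nearest to $\be$. Since $\sigma\nu r\le\lambda/12$ and $4+\sqrt2+1/6<6$, the right side of \eqref{basic} is at most
\[
\lambda\big\{6\|\bD\|_F-\tfrac34H(\bD)\big\}+D\|\cX\bD\|_2.
\]
We claim that $6\|\bD\|_F-H(\bD)/2\le6\|\cX\bD\|_2/(\nu\sqrt\kappa)$. If $H(\bD)\le12\|\bD\|_F$ this follows from Assumption $\mathcal A$, and otherwise the left side is negative. With $K=6\lambda/(\nu\sqrt\kappa)+D$, we obtain
\begin{equation}
\tfrac12L+\tfrac12\|\cX\bD\|_2^2+\tfrac\lambda4H(\bD)\le K\|\cX\bD\|_2. \label{key}
\end{equation}
Thus $L\le K^2$ for all $\bO\in\cS(k,s)$ at once. Now \eqref{oracle} and \eqref{oracleE} follow from \eqref{iso}, because $\kappa\le1\le R_q$.

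If $\bff^*=\cX\bO^*$, take $\bO=\bO^*$, so that $L=\|\cX\bD\|_2^2$. Then \eqref{key} gives $\|\cX\bD\|_2\le K$ and $H(\bD)\le K^2/\lambda$. The same two cases as above yield
\[
\|\bD\|_F\le\max\Big\{\frac K{\nu\sqrt\kappa},\ \frac{K^2}{12\lambda}\Big\}.
\]
Since $\EE K^4\lesssim\sigma^4R_q^2/\kappa^2$, the bound for $\hat\bO$ in \eqref{estbound} follows.

Finally, let $d=\|\hat\bO-\bO^*\|_F$. Keeping the columns in $\hat S$ gives a best approximation of $\hat\bO$ with $k$ nonzero columns, which is therefore within $2d$ of $\bO^*$. Hence $\sum_{j\notin\hat S}\|\bO_j^*\|_2^2\le4d^2$. By symmetry of $\bP^*$, the restriction of $\hat\bO$ to the main effects in $\hat S$ and the interactions in $\hat S\times\hat S$ has squared error at most $d^2+2\cdot4d^2=9d^2$. Step 2 moves this restriction by at most $3d$, because $\bP^*$ is a competitor. So $\|\tilde\bO-\bO^*\|_F\le6d$. \qed

\paragraph*{Proof of Lemma \ref{lm:norm}}
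The objective in \eqref{norm} is jointly convex and positively homogeneous in $(\bP,\bM)$, and it is even in $\bP$. It is finite at $\bM=\bs1\bs1^\top$, and $\bM$ ranges over a convex cone. The infimum is therefore a seminorm. If $\bM$ is feasible, so are $\bM^S$ and $\bM^{S^c}$. Dropping the nonnegative terms outside these two blocks gives the first inequality. The choice $\bM=a\bs1_S\bs1_S^\top$ gives $\|\bP^S\|_{(k)}\le\|\bP\|_F^2/(2a)+a$, and we minimize over $a>0$. \qed

\paragraph*{Proof of Lemma \ref{lm:event}}
We use two published inequalities. First, let $F$ be a $C^1$ map of polynomial growth from $\mathbb R^n$ to a finite-dimensional normed space, and let $\bs g,\bs g'$ be independent standard Gaussian vectors. By \citet[Theorem 2.2]{Pisier},
\begin{equation}
\EE\|F(\bs g)-\EE F(\bs g)\|\le\tfrac\pi2\,\EE\|F'(\bs g)\bs g'\|. \label{pisier}
\end{equation}
Second, let $\bs Y$ be a symmetric $p\times p$ matrix with centered jointly Gaussian entries. Put $\varsigma^2=\|\EE\bs Y^2\|_2$ and $v^2=\|\mathrm{Cov}(\mathrm{vec}\,\bs Y)\|_2$. By \citet[Theorem 1.2]{BBH} and the bound $2\varsigma$ on the norm of the free model stated there,
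\begin{equation}
\EE\|\bs Y\|_2\le2\varsigma+C(\varsigma v)^{1/2}\log^{3/4}p. \label{free}
\end{equation}

Each $w_j$ and $W_{ij}$ is centered normal with variance at most one. For such a variable $g$ and $a,x\ge0$, we have $\EP(|g|>a+x)\le2e^{-a^2/2}e^{-x^2/2}$. Integration gives
\begin{equation}
\EE(|g|-a)_+^2\le4e^{-a^2/2},\qquad\EE(|g|-a)_+^4\le16e^{-a^2/2}. \label{mom}
\end{equation}
Let $A_0\ge4$. Since $r^2\ge A_0^2k\log(ep/k)$, the sum in the definition of $\mathcal E$ has mean at most $4pe^{-r^2/(2k)}\le4k\le r^2/4$. It exceeds $r^2$ with probability at most $1/4$.

Put $\delta=e^{-r^2/(2s)}$. Since $r^2\ge A_0^2s\log\{e(k^2+q)/s\}$,
\begin{equation}
\delta\le\delta^{1/8}\le\frac s{k^2+q}. \label{delta}
\end{equation}
In particular $\EE B_{ij}^2\le4\delta\le4s/k^2\le r^2/k^2$. We shall show that
\begin{equation}
\EE\|\bs E\|_2\le C\sqrt q\,\delta^{1/8}. \label{spec}
\end{equation}
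Given this, Markov's inequality and \eqref{delta} imply
\[
\EP\Big(\|\bs E\|_2>\frac{r^2}k\Big)\le\frac{Ck\sqrt q}{A_0^2(k^2+q)}\le\frac14
\]
for large $A_0$, which proves the lemma.

By \eqref{mom}, $\EE\|\bs E\|_F\le4p\sqrt\delta$. This gives \eqref{spec} if $q=p^2$, so assume that $q=p\Lambda^{3/2}+\Gamma\log^4(ep)$. The diagonal part of $\bs E$ has expected Frobenius norm at most $4\sqrt{p\delta}$, and it remains to treat the off-diagonal part.

Let $\psi(x)=(|x|-r/\sqrt s)_+^2$, so that $\psi(W_{ij})=B_{ij}^2$ and $|\psi'(W_{ij})|=2B_{ij}$. Let $\bs W'$ be an independent copy of $\bs W$. By \eqref{pisier}, the off-diagonal part of $\bs E$ has expected spectral norm at most $\frac\pi2\EE\|\bs Y\|_2$, where
\[
Y_{ij}=\psi'(W_{ij})W'_{ij}\quad(i\ne j),\qquad Y_{ii}=0.
\]
Conditionally on $\bs W$, the matrix $\bs Y$ is Gaussian. Let $\varsigma$ and $v$ be its conditional parameters, and put $T_i=\sum_{j\ne i}B_{ij}^2$.

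The vector $(W'_{ij})_{i\ne j}$, with $j$ fixed, has covariance $\bZ_j^\top\bZ_j/\nu^2\preceq\Lambda\bs I$. So the $j$-th column $\bs Y_j$ has conditional covariance at most $4\Lambda\,\mathrm{diag}(B_{ij}^21_{i\ne j})_{i\le p}$ in the semidefinite order. Since $\bs Y^2=\sum_j\bs Y_j\bs Y_j^\top$, we get $\varsigma^2\le4\Lambda\max_iT_i$.

As a function of $\be/\sigma$, the variable $T_i$ has squared gradient norm at most $4\Lambda T_i$, and $\EE T_i\le4p\delta$. The Gaussian Poincar\'e inequality gives $\mathrm{Var}\,T_i\le16\Lambda p\delta$. Therefore
\[
\EE\max_iT_i\le4p\delta+\Big(\sum_i\mathrm{Var}\,T_i\Big)^{1/2}\le8p\sqrt{\Lambda\delta},\qquad\text{and so}\qquad\EE\varsigma^2\le32q\sqrt\delta.
\]
The off-diagonal entries of $\bs W'$ have joint covariance $\bZ^\top\bZ/\nu^2$. Hence $v^2\le4\Gamma\max_{i,j}W_{ij}^2$, and $\EE v^2\log^3p\lesssim\Gamma\log^4(ep)\le q$. By \eqref{free} and H\"older's inequality,
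\[
\EE\|\bs Y\|_2\le2(\EE\varsigma^2)^{1/2}+C(\EE\varsigma^2)^{1/4}(\EE v^2\log^3p)^{1/4}\lesssim\sqrt q\,\delta^{1/8}.
\]
This proves \eqref{spec}. \qed

\paragraph*{Proof of Lemma \ref{lm:noise}}
Write $\Delta_{ij}$ for the entries of $\bD_\Phi$. We have $\langle\be,\cX\bD\rangle=\sigma\nu\{\langle\bs w,\bD_b\rangle+\langle\bs W,\bD_\Phi\rangle\}$. By the first condition defining $\mathcal E$,
\begin{equation}
\langle\bs w,\bD_b\rangle\le\frac r{\sqrt k}\|\bD_b\|_1+r\|\bD_b\|_2\le\frac r{\sqrt k}\|\bD^\top\|_{2,1}+r\|\bD\|_F. \label{n1}
\end{equation}
By symmetry,
\begin{equation}
\langle\bs W,\bD_\Phi\rangle\le\frac r{\sqrt s}\|\bD_\Phi\|_1+2\sum_{j=1}^p\sum_{i\in S}B_{ij}|\Delta_{ij}|+\sum_{i,j\notin S}B_{ij}|\Delta_{ij}|. \label{n2}
\end{equation}
Lemma \ref{lm:event} gives $B_{ij}^2\le r^2/k^2+E_{ij}$. Let $\bs e=\bs E\bs1_S$, so that $\|\bs e\|_2\le r^2/\sqrt k$. Then
\[
\Big(\sum_{i\in S}B_{ij}^2\Big)^{1/2}\le\Big(\frac{r^2}k+|e_j|\Big)^{1/2}\le\frac r{\sqrt k}+\frac{\sqrt k}{2r}|e_j|.
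\]
Two applications of the Cauchy--Schwarz inequality give
\begin{equation}
2\sum_j\sum_{i\in S}B_{ij}|\Delta_{ij}|\le\frac{2r}{\sqrt k}\|\bD^\top\|_{2,1}+r\|\bD\|_F. \label{n3}
\end{equation}
For any $\bM$ that is feasible in \eqref{norm},
\[
\sum_{i,j}B_{ij}^2M_{ij}\le\frac{r^2}{k^2}\|\bM\|_1+\langle\bs E,\bM\rangle\le r^2\Big(\frac{\|\bM\|_1}{k^2}+\frac{\tr\bM}k\Big).
\]
Sum the inequality $B_{ij}|\Delta_{ij}|\le r\Delta_{ij}^2/(2M_{ij})+B_{ij}^2M_{ij}/(2r)$ over $i,j\notin S$, and minimize over $\bM$. This bounds the last term of \eqref{n2} by $r\|\bD_\Phi^{S^c}\|_{(k)}$. The lemma now follows from \eqref{n1}--\eqref{n3}. \qed

\subsection{Proof of Theorem \ref{th:adapt}}

The vectors $\be^\pm=\be\pm\bs\xi$ are independent $N(\bs0,2\sigma^2\bs I)$. Let $\bff_o$ be the fit that corresponds to the given $(k,s)$. By Theorem \ref{th:oracle} it satisfies \eqref{oracleE}. The rest is the argument of \citet{DRZ}.

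The optimality of $\hat w$ gives $Q(\hat w)+\frac12\|\bff_{\hat w}-\bff_o\|_2^2\le\|\by^--\bff_o\|_2^2$. The quantity $\sum_l\hat w_l\|\bs z-\bff_l\|_2^2-\|\bs z-\bff_{\hat w}\|_2^2$ does not depend on $\bs z$. Using this at $\bs z=\by^-$ and at $\bs z=\bff_o$, we get
\[
\|\by^--\bff_{\hat w}\|_2^2+\tfrac12\textstyle\sum_l\hat w_l\|\bff_l-\bff_o\|_2^2\le\|\by^--\bff_o\|_2^2.
\]
Let $\bs u_l$ be the unit vector along $\bff_l-\bff_o$, or zero if this difference vanishes. Then
\[
\|\bff_{\hat w}-\bff^*\|_2^2-\|\bff_o-\bff^*\|_2^2\le\sum_l\hat w_l\big\{2\langle\be^-,\bff_l-\bff_o\rangle-\tfrac12\|\bff_l-\bff_o\|_2^2\big\}\le2\max_l\langle\be^-,\bs u_l\rangle^2.
\]
There are at most $p^3$ vectors $\bs u_l$, and they are independent of $\be^-$. The mean of the right side is at most $C\sigma^2\log(ep)\le C\sigma^2R_q$. \qed

\subsection{Proof of Theorem \ref{th:pc}}

Take $\sigma=1$. We turn a graph into nearly Gaussian data by the rejection method of \citet{MW} and \citet{BrBH}. Those papers make the output close to Gaussian in total variation. We require only a bound on its density, which permits a larger mean $\mu$. Write $\pi_u=\EP(N(0,1)\le u)$. Let $\EP_S$ be the law of independent unit-variance normal variables $(Y_{ij})_{i<j\le N}$, with mean $\mu$ if $i,j\in S$ and mean zero otherwise.

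\begin{lemma}
\label{lm:red}
Let $\mu>0$, $u\ge0$, $\gamma\le1/2$ and $\gamma e^{\mu u+\mu^2/2}\le\pi_u$. There is a randomized map from graphs on $[N]$ to arrays $(Y_{ij})_{i<j}$ with the following properties. Under $G(N,\gamma)$ the output has law $\EP_\emptyset$. Given a planted clique $S$ of size $m$, the law of the output is at most $\pi_u^{-\binom m2}\EP_S$. The map takes $O(N^3)$ steps with probability at least $1-N^22^{-N}$.
\end{lemma}

The tests built below run in polynomial time with probability tending to one. Stopping them at a polynomial time bound changes their error probabilities by $o(1)$.

Suppose that \eqref{ideal} holds. We may assume that $C_0$ is a positive integer. Set $h=256C_0$ and $\kappa=1/\{9(h+1)\}$. Choose $u\ge2$ so large that $16u^2\log(1/\pi_u)\le1/h$, and set $\mu=1/(4u)$. Lemma \ref{lm:red} then applies with $\gamma=1/2$. Finally, fix an integer $\ell\ge1$ with $5C_1(\kappa)\le\mu^2\ell^2/32$. For large $N$, put
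\[
m=\lfloor N^{1/3}\rfloor,\qquad p=\binom N\ell,\qquad k=\lfloor m/\ell\rfloor,\qquad s=k^2,\qquad V=\mu^2\binom m2.
\]

\emph{The design.} The predictors are indexed by the $\ell$-subsets $I$ of $[N]$, in the spirit of the subset powers of \citet{AAMMW}. Take an orthogonal array with $n_0\le(3p)^4$ rows and columns $\bs\zeta_I$, and let $\bs\xi_1,\ldots,\bs\xi_N$ be any $N$ of these columns. Form $\bx_I$ by stacking $h$ copies of $\ell^{-1/2}\sum_{i\in I}\bs\xi_i$, which we call the upper part, on one copy of $\bs\zeta_I$. Thus $n=(h+1)n_0$ is polynomial in $N$.

The entries of the upper part of $\bx_I$ have mean square $2/3$ and mean fourth power at most $4/3$. Hence $\nu^2=2n$ is admissible. By Proposition \ref{pr:design}(i), the last $n_0$ rows alone give
\[
\|\cX\bD\|_2^2\ge\tfrac29n_0\|\bD\|_F^2=\kappa\nu^2\|\bD\|_F^2\qquad\text{for all }\bD.
\]
So $\mathcal A(k,s,\kappa)$ holds, with $\kappa$ independent of $\ell$.

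\emph{The data.} For $i<j\le N$, let $\bs z_{ij}$ be the unit vector obtained by stacking $h$ copies of $\bs\xi_i\odot\bs\xi_j$ on $n_0$ zeros and normalizing. These vectors are orthonormal. Apply Lemma \ref{lm:red} to the graph. Let $\by$ be $\sum_{i<j}Y_{ij}\bs z_{ij}$ plus independent standard Gaussian noise on the orthogonal complement. Under $\EP_\emptyset$ we have $\by\sim N(\bs0,\bs I)$. Under $\EP_S$ we have $\by\sim N(\bff_S,\bs I)$, where $\bff_S=\mu\sum_{i<j\text{ in }S}\bs z_{ij}$ and $\|\bff_S\|_2^2=V$.

Choose disjoint $\ell$-subsets $I_1,\ldots,I_k$ of $S$, and let
\[
\bff'=\frac{\mu\ell}{\sqrt{4hn_0/9}}\sum_{a<b}\bx_{I_a}\odot\bx_{I_b}.
\]
This vector equals $\cX\bO^*$ for some $\bO^*\in\cS(k,s)$. Its upper part is that of $\mu\sum\bs z_{ij}$, where the sum is over the pairs that lie in two different sets $I_a$. These include all but at most $2m\ell$ of the pairs in $S$. Its lower part has squared norm $\mu^2\ell^2\binom k2/h\le V/h$. For large $N$, therefore,
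\[
d^2:=\|\bff'-\bff_S\|_2^2\le2V/h\le V/128.
\]

\emph{The test.} Declare a clique if $\|\hat\bff\|_2>\sqrt V/2$. For large $N$, we have $R_0(k,k^2)\le2k^2\le5V/(\mu\ell)^2$, so that $C_1(\kappa)R_0\le V/32$. Take $t=V/(32C_0)=8V/h$. By \eqref{ideal}, for every signal in $\cS(k,s)$ the loss exceeds $V/16$ with probability at most $e^{-t}$. The type I error is thus at most $e^{-t}$.

Since $d<\sqrt V/4$, a missed clique implies the event $\mathcal F=\{\|\hat\bff-\bff'\|_2^2>V/16\}$. This event has probability at most $e^{-t}$ under $N(\bff',\bs I)$. The likelihood ratio of $N(\bff_S,\bs I)$ to $N(\bff',\bs I)$ has second moment $e^{d^2}$, so the Cauchy--Schwarz inequality gives $\EP_S(\mathcal F)\le e^{d^2/2-t/2}\le e^{-3t/8}$. By the choice of $u$, we have $\pi_u^{-\binom m2}\le e^{V/h}=e^{t/8}$. The type II error is therefore at most $e^{-t/4}$. As $t\to\infty$, this contradicts $\mathcal{PC}$. \qed

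\paragraph*{Proof of Lemma \ref{lm:red}}
Let $Q_1$ be $N(\mu,1)$ conditioned to lie below $\mu+u$. Its density with respect to $N(0,1)$ is
\[
\rho(x)=\pi_u^{-1}e^{\mu x-\mu^2/2}\,1_{x\le\mu+u}\le1/\gamma.
\]
Let $Q_0$ have density $(1-\gamma\rho)/(1-\gamma)$ with respect to $N(0,1)$. Independently for each pair, draw $Y_{ij}$ from $Q_1$ if the edge is present and from $Q_0$ otherwise. Since $\gamma Q_1+(1-\gamma)Q_0=N(0,1)$ and $Q_1\le\pi_u^{-1}N(\mu,1)$, the claims about the laws follow. Both $Q_0$ and $Q_1$ can be sampled by rejection from a normal law, with acceptance probability at least $1/2$. A given pair needs more than $N$ attempts with probability at most $2^{-N}$. \qed

\subsection{Proofs of Theorem \ref{th:sharp} and Corollary \ref{co:rate}}

Take $\sigma=1$. Suppose that, along a subsequence, $\Dev(\hat\bff)$ or $\Risk(\hat\bff)$ is less than $\eta s\log(p/s)$, where $0<\eta\to0$. Set
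\[
N=|U|,\qquad m=\lfloor\sqrt s\rfloor,\qquad\mu^2=\sqrt\eta\,\log(p/s),\qquad\gamma=\tfrac12e^{-\mu u-\mu^2/2},
\]
with $u=0$ in the case of $\Dev$, and $u=2\sqrt{\log m}$ in the case of $\Risk$. In the second case $u^2\le2\beta^{-1}\log(p/s)$. In both cases, therefore, $\log(1/\gamma)=o(\log(p/s))$, whereas $\log(N/m^2)\ge\alpha\log(p/s)$. So the sequence $(N,m,\gamma)$ is hard by $\mathcal{PC}^*$. Also $N\ge p^\alpha$, so a time polynomial in $p$ is polynomial in $N$.

Identify $U$ with $[N]$. Let $\bZ_U$ be the matrix in Assumption $\mathcal B(\alpha)$, scaled to have spectral norm one. Let $\bs Y$ be the output of Lemma \ref{lm:red}, regarded as a vector, and put
\[
\by=\bZ_U\bs Y+(\bs I-\bZ_U\bZ_U^\top)^{1/2}\bs g,
\]
with an independent $\bs g\sim N(\bs0,\bs I)$. Under $\EP_\emptyset$ this is the regression model with signal zero. Under $\EP_S$ it is the model with a signal in $\cS(k,s)$, because $m\le k$ and $m(m-1)\le s$. The mean then satisfies $\|\bff^*\|_2^2\ge V:=\alpha^2\mu^2\binom m2$. Note that $V/\{\eta s\log(p/s)\}\to\infty$.

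Declare a clique if $\|\hat\bff\|_2>\sqrt V/2$. An error of either type requires a loss of at least $V/4$. In the case of $\Dev$, Lemma \ref{lm:red} eventually bounds each error probability by $2^{\binom m2}e^{-s}/p\le1/p$. In the case of $\Risk$, we have $\pi_u\ge1-m^{-2}$, and so $\pi_u^{-\binom m2}\le2$. Markov's inequality then bounds each error probability by $8\Risk(\hat\bff)/V\to0$. This contradiction proves Theorem \ref{th:sharp}.

The upper bound in Corollary \ref{co:rate} follows from \eqref{oracle} with $t=s+\log p$ and Proposition \ref{pr:design}(i). For the lower bound, recall the minimax bound for a Gaussian mean with at most $a$ nonzero coordinates out of $M$: every estimator has, at some such mean, loss at least $c\sigma^2a\log(eM/a)$ with probability at least $c$ \citep{RT}. An orthogonal array contains this problem with $(a,M)=(k,p)$, through the main effects. It also contains it with $M=\binom k2$ and $a=\lfloor s/2\rfloor\wedge M$, through the interactions of $k$ fixed predictors. This recovers the bound of \citet{SWJ} and \citet{YY}: for large $p$, both $\Dev$ and $\Risk$ are at least $c\sigma^2R_0$.

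Now $R_p\le R_0+s\log(1+p/s)$. Every subsequence has a further subsequence on which $p/s$ is bounded or tends to infinity. In the first case $R_p=O(R_0)$, and in the second case Theorem \ref{th:sharp} applies. \qed

\section{Proofs of the propositions}

\subsection{Proof of Proposition \ref{pr:design}}

(i) The vectors $\bs1$, $\bx_j$, $\bx_j\odot\bx_j-\frac23\bs1$ and $\bx_i\odot\bx_j$ ($i<j$) are mutually orthogonal. Their squared norms are $n$, $2n/3$, $2n/9$ and $4n/9$. Hence $\|\cX\bD\|_2^2\ge\frac29n\|\bD\|_F^2$, $\Lambda=1$ and $\Gamma=4/3$.

(ii) The entries of $\bs X$ are bounded by one, so $\nu^2=n$ is admissible and $\|\bZ_j\|_2\le\|\bs X\|_2$. With probability at least $1-2e^{-p}$, we have $\|\bs X\|_2^2\lesssim n+p$ \citep[Theorem 4.4.5]{Ver}. Thus $\Lambda\lesssim1+p/s$.

The rows of $\bZ$ are independent and have squared norm at most $p^2$, and $\|\EE\bZ^\top\bZ\|_2=2n/9$. The matrix Chernoff inequality \citep[Theorem 1.1]{Tr12} gives
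\[
\EP(\|\bZ\|_2^2\ge x)\le p^2\{2en/(9x)\}^{x/p^2},\qquad x\ge2n/9.
\]
Taking $x=2n+3p^2\log p$, we find that $\Gamma\log^4(ep)\lesssim p+p^2/s$ with probability at least $1-1/p$. Hence $q\lesssim p(1+p/s)^{3/2}$. Since $1+p/s\le(k^2+p)/s$,
\[
(k^2+q)/s\lesssim\{(k^2+p)/s\}^{5/2}.
\]
Together with $q\ge p$, this gives $R_q\asymp R_p$.

For Assumption $\mathcal A$ we use Mendelson's small-ball inequality, in the form of \citet[Proposition 5.1]{Tr15}. Let $\bs\varphi_1,\ldots,\bs\varphi_n$ be the rows of $\breve{\bs X}$, and let $\mathcal T=\{\mathrm{vec}(\bD):\|\bD\|_F=1,\ H(\bD)\le12\}$. The inequality states that for $\theta,x>0$, with probability at least $1-e^{-x^2/2}$,
\[
\inf_{\bs v\in\mathcal T}\|\breve{\bs X}\bs v\|_2\ge\theta\sqrt n\inf_{\bs v\in\mathcal T}\EP(|\langle\bs\varphi_1,\bs v\rangle|\ge2\theta)-2\,\EE\sup_{\bs v\in\mathcal T}\langle\bs h,\bs v\rangle-\theta x,
\]
where $\bs h=n^{-1/2}\sum_a\pm\bs\varphi_a$ with independent random signs.

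The variable $\langle\bs\varphi_1,\bs v\rangle$ is a quadratic polynomial on the cube, and its variance is at least $4/45$ by the orthogonal decomposition used in (i). Any such polynomial $f$ obeys $\EP(|f|\le z\|f\|_{L^2})\le C\sqrt z$ \citep{CW}. So the probability in the display is at least $1/2$ for a small universal $\theta$. On $\mathcal T$ we have $\|\bs v\|_1\le12\sqrt{k+s}$, and Hoeffding's inequality gives $\EE\|\bs h\|_\infty\lesssim\sqrt{\log(ep)}$. With $x=\sqrt n/8$, the right side of the display is at least $\theta\sqrt n/4$. \qed

\subsection{Proof of Proposition \ref{pr:gresh}}

Take $\sigma=1$, and measure $\lambda_1$ and $\lambda_2$ in units of $2\sqrt n/3$. Let $\bs z_{ij}$, $i<j$, be the normalized vectors $\bx_i\odot\bx_j$. Let $\hat\bO$ now denote the GRESH estimate, and put $W_{ij}=\langle\bs z_{ij},\be\rangle$ and $g_{ij}=\langle\bs z_{ij},\by-\cX\hat\bO\rangle$. By Bessel's inequality, the loss is at least $\sum_{i<j}(W_{ij}-g_{ij})^2$. The optimality conditions give
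\begin{equation}
g_{ij}=\lambda_1u_{ij}+\tfrac12\lambda_2(v_{ij}+v_{ji}),\qquad|u_{ij}|\le1,\qquad\textstyle\sum_iv_{ij}^2\le1. \label{kkt}
\end{equation}
Here $u_{ij}=\mathrm{sgn}(\hat\phi_{ij})$ and $v_{ij}=\hat\phi_{ij}/\|\hat\bO_j\|_2$ whenever $\hat\phi_{ij}\ne0$. We consider two cases.

(i) $(\lambda_1+\lambda_2/\sqrt k)^2\ge\frac\alpha2\log p$. Let $\phi_{ij}^*=\theta$ for distinct $i,j\le k$, and let all other coefficients vanish. Fix $\be$ and let $\theta\to\infty$. The optimality conditions keep $\breve{\bs X}^\top(\by-\cX\hat\bO)$ bounded. Since $\cX$ is injective, $\hat\bO-\bO^*$ stays bounded. By \eqref{kkt}, $g_{ij}\to\lambda_1+\lambda_2/\sqrt{k-1}$ for $i<j\le k$. Fatou's lemma gives $\Risk\ge\binom k2\frac\alpha2\log p$.

(ii) $(\lambda_1+\lambda_2/\sqrt k)^2<\frac\alpha2\log p$. Take $\bO^*=\bs0$. By \eqref{kkt},
\[
\sum_{i<j}(|g_{ij}|-\lambda_1)_+^2\le\lambda_2^2p\le p^{2-\alpha}\log p.
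\]
On the other hand,
\[
\EE\sum_{i<j}(|W_{ij}|-\lambda_1)_+^2\ge\binom p2\EP(|W_{12}|\ge\lambda_1+1)\ge p^{2-\alpha/4-o(1)}.
\]
The map $x\mapsto(|x|-\lambda_1)_+$ is $1$-Lipschitz. The triangle inequality in $L^2$ then gives $\Risk\ge p^{2-\alpha/4-o(1)}$, which exceeds $k^2\log p$ for large $p$. \qed

\end{document}
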